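\documentclass[11pt, oneside]{amsart}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\la}{\lesssim}
\newcommand{\ga}{\gtrsim}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\title{Sharp Null Form Estimates on Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

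\begin{document}

\begin{abstract}
We study $L^2$ spacetime estimates, with elliptic and hyperbolic multipliers, for products and null forms of linear waves on $\R\times M$, where $M$ is any closed Riemannian manifold of dimension $n\geq2$. We find necessary and sufficient conditions on the exponents, including every endpoint. The conditions depend only on $n$, and for scale-invariant exponents they are those of Foschi and Klainerman on Minkowski space. For $M=\Sph^3$ we obtain the exact range of Taujanskas's estimate for the wave map null form $Q_0$, with no loss of differentiability. The proof uses the Lax parametrix in place of representation theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The low regularity theory of geometric wave equations rests on bilinear spacetime estimates for linear waves. In this paper we classify the $L^2$ estimates with power weights on the backgrounds $\R\times M$, with $M$ a closed manifold. On Minkowski space the subject begins with Klainerman and Machedon \cite{KM93}. They showed that the null forms
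\[
Q_0(\phi,\psi)=\nabla_a\phi\nabla^a\psi,\qquad Q_{ab}(\phi,\psi)=\nabla_a\phi\nabla_b\psi-\nabla_b\phi\nabla_a\psi
\]
lie in $L^2(\R^{1+3})$ when one wave has data in $H^2\times H^1$ and the other has data in $H^1\times L^2$. To approach the critical regularity in nonlinear problems one needs versions in which fractional powers of the Laplacian and of the wave operator act on the output; see the survey \cite{KS02}. Foschi and Klainerman \cite{FK00} found all homogeneous estimates of this kind on $\R^{1+n}$. Related inhomogeneous estimates in wave-Sobolev spaces on $\R^{1+3}$ were charted by D'Ancona, Foschi and Selberg \cite{DFS12}.

On curved backgrounds, the estimate without multipliers is due to Sogge \cite{Sog93} and Georgiev--Schirmer \cite{GS95}, and rough metrics were considered by Tataru \cite{Tat03} and Klainerman--Rodnianski \cite{KR05}. Geba \cite{Geb09} and Gavrus--Jao--Tataru \cite{GJT21} proved the bilinear estimates in curved wave-Sobolev spaces that are needed for subcritical wave maps. More recently, Schippa and Tataru \cite{ST25} obtained bilinear estimates of Wolff type for rough coefficients, and Deng, Zhang and Zhao \cite{DZZ25} removed the logarithm from the bilinear eigenfunction estimate on $\Sph^3$. These works do not address the full family of multipliers.

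The closest earlier result is that of Taujanskas \cite{Tau23}. Let $\phi,\psi$ solve $\Box\phi+\phi=0=\Box\psi+\psi$ on $\R\times\Sph^3$, with data $(0,f)$ and $(0,g)$; such solutions are $2\pi$-periodic in time. Put $J=(1-\Delta)^{1/2}$ and $W=|2+\Box|$, the latter acting on periodic functions. Using Peter--Weyl theory on $\mathrm{SU}(2)$, he proved
\begin{equation}\label{sphere}
\|J^{-\beta_0}W^{\beta_w}Q_0(\phi,\psi)\|_{L^2([-\pi,\pi]\times\Sph^3)}\la\|f\|_{H^{\alpha_1}(\Sph^3)}\|g\|_{H^{\alpha_2}(\Sph^3)}
\end{equation}
under the following conditions, in which $\alpha=\alpha_1+\alpha_2$:
\begin{equation}\label{old}
\begin{gathered}
\alpha+\beta_0>1+2\beta_w,\qquad \alpha\geq1+2\beta_w,\qquad \min(\alpha_1,\alpha_2)+\beta_0\geq\beta_w,\\
\beta_w\geq-1,\qquad -\tfrac12\leq\beta_0\leq2\beta_w+\tfrac32 .
\end{gathered}
\end{equation}
The strict inequality excludes all scale-invariant exponents. This loss is attributed in \cite{Tau23} to the lack of dispersion on $\R\times\Sph^3$; see also \cite{NT25}. The forms $Q_{ab}$ are left untreated in \cite{Tau23}.

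We determine exactly when \eqref{sphere} holds. This follows from a more general theorem, which gives necessary and sufficient conditions for the product $\phi\psi$, for $Q_0$ and for the forms $Q_{ab}$, on every closed manifold of dimension at least two. Neither a group structure nor time periodicity is needed.

The main observation is that, in the Lax parametrix, the distance from the output frequency to the light cone is determined up to a constant factor by the initial frequencies of the two waves. Repeated application of three commuting differential operators then reduces the multipliers to dyadic weights. The output spatial frequency is determined in the same way, except when two waves of the same sign meet at a large angle; there we use the heat kernel and a trace estimate. Several ingredients are borrowed. The angular decomposition is of the Whitney type used in \cite{TVV98}, the localisation of both inputs at the scale of the output frequency comes from \cite{KT99}, and the endpoints use a form of the doubling argument in \cite{FK00}. Our oscillatory integral bounds are variants of H\"ormander's $L^2$ theorem \cite{Hor73}, in the spirit of \cite{Sog93,Han12}.

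\section{Structure of Paper and Notation}

\subsection{Structure}
The results are stated in Section \ref{sec:results} and compared with the flat theory in Section \ref{sec:flat}. Section \ref{sec:setup} contains the tools, and Section \ref{sec:dyadic} the estimates for one dyadic block. Sections \ref{sec:suff} and \ref{sec:nec} prove sufficiency and necessity in the main theorem. Section \ref{sec:sphere} treats $\R\times\Sph^3$ and the forced equation. An almost orthogonality lemma is recalled in the Appendix.

\subsection{Notation}
Throughout, $M$ is a smooth closed Riemannian manifold of dimension $n\geq2$, with gradient $\nabla$ and Laplacian $\Delta$, and $\Box=\partial_t^2-\Delta$. We fix a real $V\in C^\infty(M)$. A \emph{wave} is a smooth complex solution of $\Box\phi+V\phi=0$ on $\R\times M$. We write
\[
\|\phi\|_s=\|\phi(0)\|_{H^s(M)}+\|\partial_t\phi(0)\|_{H^{s-1}(M)} .
\]
For waves, any other initial time gives an equivalent norm, by the energy inequality. A norm without a subscript is an $L^2$ norm. The null forms are
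\[
Q_0(\phi,\psi)=\partial_t\phi\,\partial_t\psi-\nabla\phi\cdot\nabla\psi,\qquad Q_{XY}(\phi,\psi)=X\phi\,Y\psi-Y\phi\,X\psi,
\]
where $X,Y$ are smooth real vector fields on $\R\times M$. A vector field is \emph{spatial} if it annihilates $t$. For two waves,
\begin{equation}\label{Q0identity}
2Q_0(\phi,\psi)=(\Box+2V)(\phi\psi).
\end{equation}

The letters $\lambda,\mu,\nu,\rho,L$ denote numbers in $\{1,2,4,\dots\}$, and $[\lambda:\mu]=\max(\lambda/\mu,\mu/\lambda)$. For $\eta\in\R^n$ we write $\langle\eta\rangle=(1+|\eta|^2)^{1/2}$, $\hat\eta=\eta/|\eta|$ and $\eta=(\eta_1,\eta')=(\eta_1,\eta_2,\eta'')$. The Fourier transform is $\mathcal F$. We write $A\la B$ for $A\leq CB$, and $A\simeq B$ for $A\la B\la A$.

\subsection{Multipliers}
The operators $D_t=-i\partial_t$ and $J=(1-\Delta)^{1/2}$ are self-adjoint on $L^2(\R\times M)$ and commute. Their joint functional calculus defines
\[
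D_+=|D_t|+J,\qquad D_-=1+\big||D_t|-J\big|,\qquad \Lambda=J^{\gamma_0}D_+^{\gamma_+}D_-^{\gamma_-}
\]
for real $\gamma_0,\gamma_+,\gamma_-$. These operators commute with complex conjugation.

\section{Main Results}\label{sec:results}

For a bilinear form $B$ and a cutoff $\chi\in C_c^\infty(\R)$, we ask whether all waves satisfy
\begin{equation}\label{main}
\big\|J^{\gamma_0}D_+^{\gamma_+}D_-^{\gamma_-}\big(\chi(t)B(\phi,\psi)\big)\big\|_{L^2(\R\times M)}\la\|\phi\|_{s_1}\|\psi\|_{s_2}.
\end{equation}
The constant may depend on everything except $\phi$ and $\psi$.

\begin{definition}
Given $\mathbf s=(s_1,s_2,\gamma_0,\gamma_+,\gamma_-)\in\R^5$, put $s=s_1+s_2$, $\gamma=\gamma_0+\gamma_+$ and
\begin{gather*}
\delta_1=s_1-\gamma,\qquad \delta_2=s_2-\gamma,\qquad \delta_a=s-\gamma-\gamma_--\tfrac{n-1}2,\qquad \delta_b=s-\gamma-\tfrac{n+1}4,\\
\delta_c=2s-\gamma-\gamma_--\tfrac n2,\qquad \delta_d=s,\qquad \delta_e=s-\gamma_+-\gamma_- .
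\end{gather*}
We call $\mathbf s$ \emph{admissible} if these seven numbers are non-negative and none of the pairs
\begin{equation}\label{pairs}
(\delta_a,\delta_e),\quad(\delta_1,\delta_b),\quad(\delta_2,\delta_b),\quad(\delta_b,\delta_c),\quad(\delta_b,\delta_d),\quad(\delta_c,\delta_d)
\end{equation}
equals $(0,0)$.
\end{definition}

\begin{theorem}[Sharp Estimates with Multipliers]\label{thm:main}
In each of the following cases, \eqref{main} holds for every $\chi\in C_c^\infty(\R)$ if and only if $\mathbf s+\mathbf s_B$ is admissible.
\begin{enumerate}[\rm(i)]
\item $B(\phi,\psi)=\phi\psi$, with $\mathbf s_B=0$.
\item $B=Q_0$, with $\mathbf s_B=(0,0,0,1,1)$.
\item $B=Q_{XY}$ for all $X,Y$, with $\mathbf s_B=(-\frac12,-\frac12,0,\frac12,\frac12)$.
\item $B=Q_{XY}$ for all spatial $X,Y$, with $\mathbf s_B=(-\frac12,-\frac12,1,-\frac12,\frac12)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Exact Range on $\R\times\Sph^3$]\label{thm:sphere}
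Let $\alpha_1,\alpha_2,\beta_0,\beta_w$ be real, and put $\alpha=\alpha_1+\alpha_2$. Then \eqref{sphere} holds for all smooth $f,g$ if and only if the numbers
\begin{gather*}
\delta_i=\alpha_i+\beta_0-\beta_w\quad(i=1,2),\qquad \delta_a=\alpha+\beta_0-2\beta_w-1,\qquad \delta_b=\alpha+\beta_0-\beta_w,\\
\delta_c=2\alpha+\beta_0-2\beta_w+\tfrac12,\qquad \delta_d=\alpha+2,\qquad \delta_e=\alpha-2\beta_w
\end{gather*}
are non-negative and none of the pairs \eqref{pairs} equals $(0,0)$.
\end{theorem}

\begin{remark}
In Theorem \ref{thm:sphere} we have $\delta_b=\delta_a+\beta_w+1$, $\delta_c=\delta_a+\delta_e+2\beta_w+\frac32$ and $\delta_d=\delta_e+2\beta_w+2$. So for $\beta_w\geq-\frac34$ the exact range is
\[
\alpha+\beta_0\geq1+2\beta_w,\qquad \alpha\geq2\beta_w,\qquad \min(\alpha_1,\alpha_2)+\beta_0\geq\beta_w,\qquad(\alpha,\beta_0)\neq(2\beta_w,1).
\]
Compared with \eqref{old}, equality is allowed in the first condition, the second is relaxed by a full derivative, and the separate bounds on $\beta_0$ disappear. The case $(\alpha_1,\alpha_2,\beta_0,\beta_w)=(1,0,0,0)$ is the basic estimate of \cite{Tau23} without loss. We do not claim this case as new, since it also follows from the local estimate of \cite{Sog93} and the energy inequality.
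\end{remark}

\begin{remark}
The four cases of Theorem \ref{thm:main} do differ. On any closed three-manifold, the forms in (iv) send pairs of finite energy waves boundedly into $L^2_{\mathrm{loc}}(\R;H^{-1})$. The same bound fails in cases (ii) and (iii), where $\delta_a=\delta_e=0$.
\end{remark}

\begin{corollary}[Forced Estimates]\label{cor:forced}
Let $B$ be as in Theorem \ref{thm:main}, and suppose that $(s_1,s_2,\gamma_0,0,0)+\mathbf s_B$ is admissible. For every $I=[0,t_0]$, smooth solutions of $\Box\phi+V\phi=F$ and $\Box\psi+V\psi=G$ satisfy
\[
\|B(\phi,\psi)\|_{L^2(I;H^{\gamma_0})}\la\big(\|\phi\|_{s_1}+\|F\|_{L^1(I;H^{s_1-1})}\big)\big(\|\psi\|_{s_2}+\|G\|_{L^1(I;H^{s_2-1})}\big).
\]
\end{corollary}

\section{Classical Estimates on $\R^{1+n}$}\label{sec:flat}

Consider \eqref{main} for the product on $\R^{1+n}$, with $V=0$, no cutoff, and homogeneous multipliers and norms. The theorem of Foschi and Klainerman \cite{FK00} says that it holds precisely when $\delta_a=0$ and, for $i=1,2$,
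\begin{gather*}
\gamma_-\geq-\tfrac{n-3}4,\qquad \gamma_0>-\tfrac{n-1}2,\qquad s_i\leq\gamma_-+\tfrac{n-1}2,\qquad s\geq\tfrac12,\\
(s_i,\gamma_-)\neq(\tfrac{n+1}4,-\tfrac{n-3}4),\qquad (s,\gamma_-)\neq(\tfrac12,-\tfrac{n-3}4).
\end{gather*}
On the hyperplane $\delta_a=0$ we have
\[
\delta_b=\gamma_-+\tfrac{n-3}4,\qquad\delta_e=\gamma_0+\tfrac{n-1}2,\qquad\delta_{3-i}=\gamma_-+\tfrac{n-1}2-s_i,\qquad\delta_c=s-\tfrac12,
\]
so admissibility reduces exactly to their conditions. Away from this hyperplane, our inequalities are analogous to conditions in \cite{DFS12}. Neither of these results is used in the proofs below.

\section{Setup on $\R\times M$}\label{sec:setup}

\subsection{The parametrix}
Fix a point of $\R\times M$, and translate time so that it lies on $t=0$. We use normal coordinates $x$ centred at this point and write $z=(t,x)$. Let $U$ be a small neighbourhood of the origin, the product of an interval and a ball. We shall shrink $U$ finitely many times, independently of the waves and frequencies.

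An \emph{amplitude} is a family of functions of $z$ which is bounded in $C^j(U)$ for every $j$. Its members may depend on frequency variables, measurably, and on any other parameters present. It is \emph{compactly supported} if all members vanish outside one compact subset of $U$. Implicit constants may depend on the family, but never on the member.

Let $S_\eta(z)=S(z,\eta)$ solve the eikonal equation
\[
\partial_tS=|\nabla S|,\qquad S(0,x,\eta)=x\cdot\eta .
\]
It is smooth for $\eta\neq0$ and homogeneous of degree one in $\eta$. We use two standard consequences of the Lax construction; see \cite{Lax57} and \cite[Ch.~VIII]{Tay81}.

First, given $r\in\R$, every wave can be written on $U$ as
\begin{equation}\label{lax1}
\phi=\sum_\pm\int_{|\eta|\geq1}\e^{\pm iS_\eta}a_\pm(z,\eta)f_\pm(\eta)\,\d\eta,\qquad \big\||\eta|^rf_\pm\big\|\la\|\phi\|_r,
\end{equation}
with amplitudes $a_\pm$ and rapidly decreasing $f_\pm$. The usual statement has a remainder $\phi_{\mathrm{rem}}$ whose $C^j$ norms are all $O(\|\phi\|_r)$. We have absorbed it by writing it as the average of $\e^{iS_\eta}(\e^{-iS_\eta}\phi_{\mathrm{rem}})$ over $1\leq|\eta|\leq2$. This is allowed because amplitudes may depend on $\phi$ and need no regularity in $\eta$.

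Second, there are waves $\phi_\eta$, $|\eta|\geq1$, and an amplitude $a$ such that
\begin{equation}\label{lax2}
\phi_\eta=\e^{iS_\eta}a(z,\eta)\ \text{ on }U,\qquad a(0,\eta)=1,\qquad\Big\|\int\phi_\eta f(\eta)\,\d\eta\Big\|_r\la\big\||\eta|^rf\big\| .
\end{equation}
Here $\phi_\eta$ is the exact solution with the same data as a geometric optics solution. The two differ by $O(|\eta|^{-\infty})$ in $C^\infty$.

Let $\Xi_\eta(z)\in\R^n$ be the components of $\nabla S_\eta$ in an orthonormal frame, chosen so that $\Xi_\eta(0)=\eta$. If $U$ is small, homogeneity gives
\begin{equation}\label{bilip}
|\Xi_\eta-\eta|\leq\tfrac1{10}|\eta|,\qquad|\Xi_\eta-\Xi_\zeta|\simeq|\eta-\zeta|,\qquad|\hat\Xi_\eta-\hat\Xi_\zeta|\simeq|\hat\eta-\hat\zeta| .
\end{equation}
Also, $S_\eta-S_\zeta=O(|\eta-\zeta|)$ in every $C^j(U)$. For $\Phi=S_\eta\pm S_\zeta$, the eikonal equation gives
\begin{equation}\label{modulation}
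Q_0(\Phi,\Phi)=\pm|\Xi_\eta|\,|\Xi_\zeta|\,|\hat\Xi_\eta-\hat\Xi_\zeta|^2 .
\end{equation}

\subsection{Products of oscillatory integrals}

\begin{lemma}\label{lem:bilinear}
Let $u=\int\e^{iS_\eta}a_1(z,\eta)f(\eta)\,\d\eta$ and $v=\int\e^{iS_\zeta}a_2(z,\zeta)g(\zeta)\,\d\zeta$, where $a_1,a_2$ are compactly supported amplitudes and $g$ vanishes outside a set $T'$. Then
\begin{equation}\label{bil1}
\|uv\|\la|T'|^{1/2}\|f\|\|g\| .
\end{equation}
Let $\omega_1\neq\omega_2$ be unit vectors and $\theta=|\omega_1-\omega_2|$. Suppose in addition that $f$ and $g$ vanish outside the cones $|\hat\eta-\omega_1|\leq\theta/4$ and $|\hat\zeta-\omega_2|\leq\theta/4$, respectively. If the projection of $T'$ onto every hyperplane has measure at most $\sigma$, then
\begin{equation}\label{bil2}
\|uv\|\la(\sigma/\theta)^{1/2}\|f\|\|g\| .
\end{equation}
If $\theta\geq\frac18$, then for all $\rho$
\begin{equation}\label{bil3}
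\|\one_{J\leq\rho}(uv)\|\la\rho^{(n-1)/2}\|f\|\|g\| .
\end{equation}
The constants are controlled by a product of fixed $C^j$ norms of $a_1$ and $a_2$.
\end{lemma}

\begin{proof}
By \eqref{bilip} and Lemma \ref{lem:aux}, $\|u\|\la\|f\|$. Since $|v|\la\|g\|_{L^1}$, we obtain \eqref{bil1}.

Put $e=(\omega_2-\omega_1)/\theta$. Given $\eta,\tilde\eta$ in the first cone and $\zeta,\tilde\zeta$ in the second, let $\eta_\tau,\zeta_\tau$, $0\leq\tau\leq1$, parametrise the segments joining them. The cones are convex, so
\begin{equation}\label{transv}
e\cdot(\hat\zeta_\tau-\hat\eta_\tau)\geq\theta/2,\qquad|\hat\zeta_\tau-\hat\eta_\tau|\leq2\theta .
\end{equation}

For \eqref{bil2}, write $\zeta=\zeta^\perp+re$ and fix $\zeta^\perp\perp e$. Consider $\Phi_p=S_\eta+S_\zeta$ with parameter $p=(\eta,r)$. With $w=\eta-\tilde\eta+(r-\tilde r)e$, we have
\[
\Phi_p-\Phi_{\tilde p}=w\cdot y(z)+\theta(r-\tilde r)\,y_0(z),
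\]
where
\[
y=\int_0^1\partial_\eta S(z,\eta_\tau)\,\d\tau,\qquad y_0=\frac1\theta\int_0^1e\cdot\big(\partial_\eta S(z,\zeta_\tau)-\partial_\eta S(z,\eta_\tau)\big)\,\d\tau .
\]
As $\partial_\eta S$ is homogeneous of degree zero, $y$ and $y_0$ are amplitudes. At $z=0$ we have $\partial_xy=\mathrm{Id}$, $\partial_xy_0=0$ and, by \eqref{transv}, $\partial_ty_0\geq\frac12$. Hence the Jacobian matrix of $(y_0,y)$ has a bounded inverse on $U$, once $U$ is small independently of $\theta$. Lemma \ref{lem:aux} applies with the map $p-\tilde p\mapsto(w,\theta(r-\tilde r))$, whose determinant is $\theta$. By Minkowski's inequality,
\[
\|uv\|\la\theta^{-1/2}\|f\|\int\|g(\zeta^\perp+re)\|_{L^2_r}\,\d\zeta^\perp ,
\]
and Cauchy--Schwarz gives \eqref{bil2}.

For \eqref{bil3} we use $\one_{J\leq\rho}\la\e^{\Delta/\rho^2}$ and the Gaussian bound $C\rho^n\e^{-c\rho^2d(x,\bar x)^2}$ for the kernel of $\e^{\Delta/\rho^2}$; see \cite{LY86}. Since
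\[
2|u(x)v(x)u(\bar x)v(\bar x)|\leq|u(x)v(\bar x)|^2+|u(\bar x)v(x)|^2,
\]
we get
\[
\|\one_{J\leq\rho}(uv)\|^2\la\rho^n\iiint\e^{-c\rho^2((\bar x-x)\cdot e)^2}|u(t,x)v(t,\bar x)|^2\,\d x\,\d\bar x\,\d t .
\]
It therefore suffices to bound the $L^2$ norm of $u(t,x)v(t,\bar x)$ by $C\|f\|\|g\|$ on each hyperplane $(\bar x-x)\cdot e=\mathrm{const}$ in $\R^{1+2n}$.

Take $p=(\eta,\zeta)$ and $\Phi_p=S_\eta(t,x)+S_\zeta(t,\bar x)$. Write $p-\tilde p=r(-e,e)+w$ with $w\perp(-e,e)$. Up to errors $O(|p-\tilde p|\operatorname{diam}U)$, the tangential $(x,\bar x)$-gradient of $\Phi_p-\Phi_{\tilde p}$ is $w$, and its time derivative is
\[
r\int_0^1e\cdot(\hat\zeta_\tau-\hat\eta_\tau)\,\d\tau+O(|w|).
\]
The integral is at least $\frac1{16}$. For small $U$ the full tangential gradient thus has length $\ga|p-\tilde p|$. All higher derivatives are $O(|p-\tilde p|)$, so Lemma \ref{lem:aux} applies with the identity matrix.
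\end{proof}

\subsection{Action of the multipliers}
Let $\Pi_{\nu_0,\nu_1,L_1}$ be the joint spectral projection onto $J\in[\nu_0,2\nu_0)$, $D_+\in[\nu_1,2\nu_1)$, $D_-\in[L_1,2L_1)$. We call a class $\mathcal A$ of amplitudes \emph{closed} if it contains fixed smooth functions and bounded families of constants, and is preserved by differentiation in $z$ and by composition with smooth functions of finitely many variables. The class of all amplitudes is an example.

\begin{lemma}\label{lem:loc}
Let $\mathcal A$ be a closed class. Let $\Phi=\Phi_p$ be real phases such that $(\nu L)^{-1}Q_0(\Phi,\Phi)$ and the components of $\nu^{-1}\partial_z\Phi$ belong to $\mathcal A$, and
\begin{equation}\label{H1}
1+|\partial_z\Phi|\ga\nu,\qquad\nu+|Q_0(\Phi,\Phi)|\ga\nu L .
\end{equation}
Suppose that $u[b]=\int\e^{i\Phi_p}b(z,p)F(p)\,\d p$ satisfies $\|u[b]\|\la A$ for every compactly supported $b\in\mathcal A$. Then for each such $b$ and each $j$,
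\begin{equation}\label{loc}
\|\Pi_{\nu_0,\nu_1,L_1}u[b]\|\la[\nu_1:\nu]^{-j}[L_1:L]^{-j}A .
\end{equation}
The right-hand side gains a further factor $[\nu_0:\nu]^{-j}$ if
\begin{equation}\label{H2}
1+|\nabla\Phi|\ga\nu .
\end{equation}
\end{lemma}

\begin{proof}
Let $(P,K)$ be one of the pairs $(D_t^2+J^2,\nu)$ and $(D_t^2-J^2,L)$, or, when \eqref{H2} holds, $(J^2,\nu)$. Each $P$ is a second order differential operator. Let $q$ be its principal symbol evaluated at $\partial_z\Phi$. Then $q/(\nu K)\in\mathcal A$ and
\[
P(\e^{i\Phi}b)=\e^{i\Phi}(qb+\nu b_1),\qquad b_1\in\mathcal A .
\]
Hence $\|P^ju[b]\|\la(\nu K)^jA$. If $K$ exceeds a suitable constant, then $|q|\ga\nu K$, so $b'=\nu Kb/q$ lies in $\mathcal A$. Applying the identity to $b'$ gives
\[
u[b]=(\nu K)^{-1}Pu[b']-K^{-1}u[b'_1].
\]
We iterate this $j$ times. Together with the bound for $P^ju[b]$, it yields
\[
\|\one_{|P|\geq R}\,u[b]\|\la\Big(\frac{\nu K}R\Big)^jA,\qquad\|\one_{|P|\leq R}\,u[b]\|\la\Big(\frac R{\nu K}+\frac1K\Big)^jA .
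\]
For bounded $K$ the second inequality is trivial.

On the range of $\Pi_{\nu_0,\nu_1,L_1}$ we have $D_t^2+J^2\simeq\nu_1^2$ and $J^2\simeq\nu_0^2$. This gives the bound $[\nu_1:\nu]^{-j}A$, and under \eqref{H2} the bound $[\nu_0:\nu]^{-j}A$. Moreover $|D_t^2-J^2|=D_+(D_--1)$ is $O(\nu_1L_1)$, and is comparable to $\nu_1L_1$ when $L_1\geq2$. This gives the bound $[\nu_1:\nu]^j[L_1:L]^{-j}A$. Since $j$ is arbitrary in each bound, a geometric mean proves the lemma.
\end{proof}

Suppose that, for each $(\nu,L)$, the function $u_{\nu,L}$ is a sum of terms satisfying the hypotheses of Lemma \ref{lem:loc} and \eqref{H2} uniformly. Let $A_{\nu,L}$ be the sum of their bounds $A$. Orthogonality of the projections and Schur's test give, for all real exponents,
\begin{equation}\label{schur}
\Big\|\Lambda\sum_{\nu,L}u_{\nu,L}\Big\|^2\la\sum_{\nu,L}\big(\nu^\gamma L^{\gamma_-}A_{\nu,L}\big)^2 .
\end{equation}

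\section{Proof of the Dyadic Estimates}\label{sec:dyadic}

\subsection{Blocks}
Fix a sign and let $\Phi=S_\eta\pm S_\zeta$. Put
\[
\theta=|\hat\eta-\hat\zeta|,\qquad E=|\eta||\zeta|\theta^2,\qquad N=\begin{cases}|\eta|+|\zeta|&\text{for the sign }+,\\ \langle\eta-\zeta\rangle&\text{for the sign }-.\end{cases}
\]
We have $|\eta+\zeta|^2=(|\eta|+|\zeta|)^2-E$ and $|\eta-\zeta|^2=(|\eta|-|\zeta|)^2+E$. Thus $E\leq N^2$ for both signs.

Choose $\varrho\in C_c^\infty((\frac12,2))$ with $\sum_\nu\varrho(r/\nu)=1$ for $r\geq1$. The functions
\[
\varrho_{\nu,L}=\varrho(N/\nu)\,\varrho\big((1+E/\nu)/L\big)
\]
form a partition of unity. For $\mu\leq\lambda$, the \emph{block} $(\lambda,\mu,\nu,L)$ is the set where $\lambda\leq|\eta|<2\lambda$, $\mu\leq|\zeta|<2\mu$ and $\varrho_{\nu,L}\neq0$. We consider only non-empty blocks, and set
\[
\theta_0=\Big(\frac{\nu L}{\lambda\mu}\Big)^{1/2},\qquad\ell=\min(\mu,\nu).
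\]
The triangle inequality and the bound $E\leq\min(N^2,16\lambda\mu)$ give
\begin{equation}\label{sizes}
\lambda\simeq\max(\mu,\nu),\qquad L\la\ell,\qquad\mu\theta_0\la\ell .
\end{equation}
On the block, $\theta\leq\sqrt2\,\theta_0$. If $L\geq4$, then also $E\geq\nu L/4$, and so $\theta\geq\theta_0/4$.

By \eqref{bilip} and \eqref{modulation}, condition \eqref{H1} holds on every block. We call a block \emph{exceptional} if the sign is $+$, $L\geq4$ and $L>\nu/16$. On such a block $\lambda\simeq\mu\simeq\nu\simeq L$. Moreover $\theta\geq\frac18$, because $E\geq\nu^2/64$ and $|\eta||\zeta|\leq\nu^2$.

Condition \eqref{H2} holds on all other blocks. For the sign $-$ it follows from \eqref{bilip}. For the sign $+$, either $\nu<32$ and there is nothing to prove, or $L\leq\nu/16$. In the latter case $E\leq N^2/2$, so $|\nabla\Phi|\geq|\eta+\zeta|-N/10\geq N/2$.

\subsection{Tiles and split amplitudes}
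Partition $\Sph^{n-1}$ into cells of diameter at most $\theta_0/20$, so that each ball of radius $\theta_0$ meets $O(1)$ cells. This cuts the two annuli into sectors. If the sign is $-$ and $\nu\leq\mu$, cut each sector further into pieces of radial length $\nu$. The resulting sets are the \emph{tiles}; we denote them by $T$ in the variable $\eta$ and by $T'$ in the variable $\zeta$.

Write $T\sim T'$ if $T\times T'$ meets the block. Each tile is related in this way to $O(1)$ others. A tile $T'$ lies within distance $O(\mu\theta_0)$ of a segment of length $O(\ell)$. By \eqref{sizes}, its volume is $O(\ell(\mu\theta_0)^{n-1})$, and its projections onto hyperplanes have measure $O(\sigma)$, where
\[
\sigma=\ell(\mu\theta_0)^{n-2}.
\]

An amplitude on the block is \emph{split} if, for each $T\sim T'$, it agrees on the block with a function on $U\times T\times T'$ of the form
\[
G\big(Z_1(z,\eta),Z_2(z,\zeta)\big).
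\]
Here $G$ is a smooth function independent of all parameters, and $Z_1,Z_2$ are real vector-valued amplitudes, which may depend on the tiles. Split amplitudes form a closed class.

We check that this class contains the functions required in Lemma \ref{lem:loc}. Choose $\eta_0\in T$. If no radial cut was made, then $\nu\simeq\lambda$, so $\nu^{-1}\partial_z\Phi$ is split. Otherwise $\lambda\simeq\mu$, the set $T\cup T'$ has diameter $O(\nu)$, and we write $\Phi=(S_\eta-S_{\eta_0})-(S_\zeta-S_{\eta_0})$ to reach the same conclusion. Next, \eqref{modulation} gives
\[
\frac{Q_0(\Phi,\Phi)}{\nu L}=\pm\frac{|\Xi_\eta|}\lambda\,\frac{|\Xi_\zeta|}\mu\,\bigg|\frac{\hat\Xi_\eta-\hat\Xi_{\eta_0}}{\theta_0}-\frac{\hat\Xi_\zeta-\hat\Xi_{\eta_0}}{\theta_0}\bigg|^2,
\]
which is split. These formulae hold on all of $T\times T'$. Evaluating them at $z=0$ shows that $\varrho_{\nu,L}$ also has the form $G(Z_1,Z_2)$ on all of $T\times T'$.

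\subsection{Estimates for one block}
Let $f_\lambda$ and $g_\mu$ be the restrictions of $f$ and $g$ to the two annuli, and put
\begin{equation}\label{block}
u[b]=\iint\e^{i\Phi}b(z,\eta,\zeta)\,\varrho_{\nu,L}\,f_\lambda(\eta)g_\mu(\zeta)\,\d\eta\,\d\zeta .
\end{equation}

\begin{proposition}\label{prop:block}
Let $b$ be a compactly supported split amplitude. Then
\begin{equation}\label{block1}
\|u[b]\|^2\la\ell(\mu\theta_0)^{n-1}\|f_\lambda\|^2\|g_\mu\|^2 .
\end{equation}
There are numbers $c_{\lambda,\mu}(\rho)\geq0$, depending on $f_\lambda,g_\mu$ but not on $b$, with $\sum_\rho c_{\lambda,\mu}(\rho)^2\la1$, such that for $L\geq4$
\begin{equation}\label{block2}
\|u[b]\|^2\la\ell(\mu\theta_0)^{n-2}\theta_0^{-1}\,c_{\lambda,\mu}(\nu L)^2\,\|f_\lambda\|^2\|g_\mu\|^2 .
\end{equation}
On an exceptional block we have, for every $r\in\R$,
\begin{equation}\label{block3}
\|J^ru[b]\|^2\la\sum_{\rho\leq\lambda}\rho^{2r+n-1}\|f_\lambda\|^2\|g_\mu\|^2 .
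\end{equation}
\end{proposition}

\begin{proof}
Let $u_{T,T'}$ be the contribution of $T\times T'$, and let $f_T,g_{T'}$ denote restrictions. Choose $\chi_1\in C_c^\infty(U)$ equal to one on the support of $b$. On $T\times T'$ we have $b\varrho_{\nu,L}=\chi_1^2G(Z_1,Z_2)$, and we may take $G$ compactly supported. Fourier inversion of $G$ writes $u_{T,T'}$ as an integral, against a fixed Schwartz function of $(k_1,k_2)$, of products $u_Tv_{T'}$ or $u_T\overline{v_{T'}}$. The factors are as in Lemma \ref{lem:bilinear}, with amplitudes $\chi_1\e^{ik_1\cdot Z_1}$ and $\chi_1\e^{\pm ik_2\cdot Z_2}$. Their $C^j$ norms grow polynomially in $k_1,k_2$, so the bounds of that lemma can be integrated.

Estimate \eqref{block1} now follows from \eqref{bil1}, since $\sum_{T\sim T'}\|f_T\|\|g_{T'}\|\la\|f_\lambda\|\|g_\mu\|$.

For \eqref{block2}, expand $\|u[b]\|^2$ into the terms $\langle u_{T,T'},u_{\tilde T,\tilde T'}\rangle$. Let $\vartheta$ be the distance between the cells of $T$ and $\tilde T$. Note that if $T\sim T'$, then $\theta_0/10\leq\theta\leq2\theta_0$ throughout the product of their cells.

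First consider the terms with $\vartheta<10\theta_0$. By \eqref{bil2}, $\|u_{T,T'}\|\la(\sigma/\theta_0)^{1/2}\|f_T\|\|g_{T'}\|$. Sum over the radial pieces by Cauchy--Schwarz, and use that each cell has $O(1)$ neighbours. The total is at most
\[
C\frac\sigma{\theta_0}\iint_{\theta_0/10\leq\theta\leq2\theta_0}|f_\lambda(\eta)|^2|g_\mu(\zeta)|^2\,\d\eta\,\d\zeta .
\]

When $\vartheta\geq10\theta_0$ we pair the four factors the other way:
\[
\int|u_Tv_{T'}u_{\tilde T}v_{\tilde T'}|\leq\|u_Tv_{\tilde T'}\|^2+\|u_{\tilde T}v_{T'}\|^2 .
\]
On $T\times\tilde T'$ and on $\tilde T\times T'$ we have $\theta\simeq\vartheta$ and $\theta\geq\theta_0$. So \eqref{bil2} gives
\[
|\langle u_{T,T'},u_{\tilde T,\tilde T'}\rangle|\la\frac\sigma\vartheta\big(\|f_T\|^2\|g_{\tilde T'}\|^2+\|f_{\tilde T}\|^2\|g_{T'}\|^2\big).
\]
Either of the pairs $(T,\tilde T')$ and $(\tilde T,T')$ determines all four tiles up to $O(1)$ choices. Adding the two cases,
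\[
\|u[b]\|^2\la\frac\sigma{\theta_0}\iint_{\theta\geq\theta_0/10}\frac{\theta_0}\theta\,|f_\lambda(\eta)|^2|g_\mu(\zeta)|^2\,\d\eta\,\d\zeta .
\]
Define $c_{\lambda,\mu}(\nu L)^2\|f_\lambda\|^2\|g_\mu\|^2$ to be the last integral. As $\nu L$ varies, $\theta_0$ runs through a geometric progression, so $\sum_{\theta_0\leq10\theta}\theta_0/\theta\la1$. This proves \eqref{block2}.

An exceptional block has $O(1)$ tiles and $\theta\geq\frac18$. Thus \eqref{bil3} controls the part of $J^ru[b]$ with $J\leq\lambda$. For the remaining part we use $J\leq D_+$ and \eqref{loc}, which holds with $A=\lambda^{(n-1)/2}\|f_\lambda\|\|g_\mu\|$ by \eqref{block2}. This gives \eqref{block3}.
\end{proof}

\section{Estimates with Multipliers}\label{sec:suff}

We now prove that admissibility is sufficient in Theorem \ref{thm:main}. In this section and the next, $s_i,\gamma_0,\gamma_\pm$ are the exponents in \eqref{main}, while \emph{the numbers $\delta$ are those of the shifted tuple $\mathbf s+\mathbf s_B$}.

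\subsection{Reduction to blocks}\label{sec:reduction}
By a finite partition of unity we replace $\chi$ with some $\chi_0\in C_c^\infty(U)$. For $Q_0$ we first apply \eqref{Q0identity}. We then insert \eqref{lax1} for both waves. By conjugation and the symmetry between the two waves, it is enough to treat the phases $S_\eta\pm S_\zeta$ and the blocks with $\mu\leq\lambda$.

Each block contributes $\Gamma u[b]$, where $u[b]$ is given by \eqref{block}, $b$ is a compactly supported split amplitude, and
\begin{equation}\label{Gamma}
\Gamma=1\ \text{ for the product},\qquad\Gamma=\nu L\ \text{ for }Q_0,\qquad\Gamma=(\lambda\mu\nu L)^{1/2}\ \text{ for }Q_{XY}.
\end{equation}
For $Q_0$ this is the first computation in the proof of Lemma \ref{lem:loc}. For $Q_{XY}$, the term in which both derivatives fall on the phases contains the factor
\[
Q_{XY}(S_\eta,S_\zeta)=|\eta||\zeta|\,Q_{XY}(S_{\hat\eta},S_{\hat\zeta}-S_{\hat\eta}).
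\]
This is $\lambda\mu\theta_0=\Gamma$ times a split amplitude. The other terms are $\lambda$ times split amplitudes, and $\lambda\la\Gamma$ by \eqref{sizes}.

Put $F_\lambda=\lambda^{s_1}\|f_\lambda\|$ and $G_\mu=\mu^{s_2}\|g_\mu\|$. We may assume that these sequences have $\ell^2$ norm at most one. To the non-exceptional blocks we apply \eqref{schur}, with the bounds $A$ supplied by Proposition \ref{prop:block}.

\subsection{Case $\mu\leq\lambda/8$, non-exceptional blocks}
Here $\nu\simeq\lambda$, $\ell\simeq\mu$ and $\theta_0\simeq(L/\mu)^{1/2}$. Use \eqref{block1} for $L\leq2$ and \eqref{block2} for $L\geq4$. This gives
\[
A=\mu^{(n+1)/4}L^{(n-3)/4}\,c\,\|f_\lambda\|\|g_\mu\|,
\]
where $c=c(\lambda,\mu,L)$ satisfies $\sum_Lc^2\la1$. Consequently
\[
\nu^\gamma L^{\gamma_-}\Gamma A\simeq(\lambda/\mu)^{-\delta_1}(\mu/L)^{-\delta_b}L^{-\delta_a}\,c\,F_\lambda G_\mu .
\]
Since $\delta_a\geq0$, the right-hand side of \eqref{schur} is at most a constant times
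\[
\sum_\lambda F_\lambda^2\sum_L\Big(\sum_{L\la\mu\leq\lambda}(\lambda/\mu)^{-\delta_1}(\mu/L)^{-\delta_b}\,c\,G_\mu\Big)^2 .
\]
If $\delta_b>0$, the sum over $L$ is bounded by Young's inequality, as $\delta_1\geq0$ and $c\la1$. If $\delta_b=0$, then $\delta_1>0$, and we use Minkowski's inequality in $\mu$ together with $\sum_Lc^2\la1$.

\subsection{Case $\mu\geq\lambda/4$, non-exceptional blocks}
Since $\sum_{\mu\simeq\lambda}F_\lambda G_\mu\la1$, it suffices to prove the bound $CF_\lambda G_\mu$ for fixed $\lambda$ and $\mu$. Now $\ell\simeq\nu$ and $\mu\theta_0\simeq(\nu L)^{1/2}$.

If $\nu L\leq\lambda$ or $L\leq2$, we use \eqref{block1}. It gives $A=\nu^{(n+1)/4}L^{(n-1)/4}\|f_\lambda\|\|g_\mu\|$, and so
\begin{equation}\label{lower}
\nu^\gamma L^{\gamma_-}\Gamma A\simeq\Big(\frac\lambda{\nu L}\Big)^{-\delta_d}\Big(\frac\nu L\Big)^{-\delta_b}L^{-\delta_c}F_\lambda G_\mu .
\end{equation}
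The three ratios $\lambda/(\nu L)$, $\nu/L$ and $L$ are bounded below, and any two of them determine $(\nu,L)$. At least two of $\delta_b,\delta_c,\delta_d$ are positive and the third is non-negative. Hence the squares of \eqref{lower} sum to $O(F_\lambda^2G_\mu^2)$.

If $\nu L>\lambda$ and $L\geq4$, we use \eqref{block2}. It gives
\[
A=\lambda^{1/2}\nu^{(n-1)/4}L^{(n-3)/4}c_{\lambda,\mu}(\nu L)\|f_\lambda\|\|g_\mu\|,
\]
and so
\[
\nu^\gamma L^{\gamma_-}\Gamma A\simeq\Big(\frac{\nu L}\lambda\Big)^{-\delta_a}\Big(\frac\nu L\Big)^{-\delta_b}\Big(\frac\lambda\nu\Big)^{-\delta_c}c_{\lambda,\mu}(\nu L)F_\lambda G_\mu .
\]
For a fixed value of $\nu L$, either of $\nu/L$ and $\lambda/\nu$ determines the block. One of $\delta_b,\delta_c$ is positive, so the squares with this value of $\nu L$ sum to $O(c_{\lambda,\mu}(\nu L)^2F_\lambda^2G_\mu^2)$. We then sum over the values of $\nu L$.

\subsection{Exceptional blocks}
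There are $O(1)$ of these for each $\lambda$, and $\mu\simeq\lambda$. It remains to bound the contribution $u=\Gamma u[b]$ of one of them by $CF_\lambda G_\mu$.

By \eqref{bilip}, $0.9\lambda\leq\partial_t\Phi\leq4.4\lambda$. Integration by parts in $t$ shows that the part of $u$ with $|D_t|\notin[\lambda/2,5\lambda]$ is $O(\lambda^{-\infty})F_\lambda G_\mu$ in every spacetime Sobolev space. On the remaining part, $D_+\simeq D_-\simeq\lambda$ wherever $J\leq\lambda/4$. Where $J>\lambda/4$ we use \eqref{loc}, noting that $\lambda\la\nu_0\leq\nu_1$. Therefore
\begin{equation}\label{exc}
\|\Lambda u\|\la\lambda^{\gamma_++\gamma_-}\|J^{\gamma_0}u\|+\lambda^{-\delta_a}F_\lambda G_\mu .
\end{equation}
In cases (i)--(iii) we apply \eqref{block3} with $r=\gamma_0$. In case (iv) we use instead the identity
\[
\chi_0Q_{XY}(\phi,\psi)=X(\chi_0\phi Y\psi)-Y(\chi_0\phi X\psi)+\phi Z\psi,
\]
where $Z=(Y\chi_0)X-(X\chi_0)Y-\chi_0[X,Y]$. It holds for arbitrary functions, hence block by block. Thus $u=\lambda(Xu[b_1]+Yu[b_2]+u[b_3])$ with split amplitudes $b_j$. As $X$ and $Y$ are spatial, $\|J^{\gamma_0}u\|\la\lambda\sum_j\|J^{\gamma_0+1}u[b_j]\|$, and we apply \eqref{block3} with $r=\gamma_0+1$.

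In all four cases \eqref{exc} becomes
\[
\|\Lambda u\|^2\la\sum_{\rho\leq\lambda}(\lambda/\rho)^{-2\delta_e}\rho^{-2\delta_a}F_\lambda^2G_\mu^2 .
\]
The sum is bounded, because $\delta_a,\delta_e\geq0$ do not both vanish. This proves sufficiency. \qed

\section{Necessity of the Conditions}\label{sec:nec}

If \eqref{main} holds with a cutoff equal to one on $U$, then
\begin{equation}\label{dual}
\Big|\int B(\phi,\psi)\,\overline h\,\Big|\la\|\phi\|_{s_1}\|\psi\|_{s_2}\|\Lambda^{-1}h\|,\qquad h\in C_c^\infty(U).
\end{equation}
We show that \eqref{dual}, on a neighbourhood of a single point, already forces $\mathbf s+\mathbf s_B$ to be admissible. The examples adapt the familiar scaling and Knapp examples of the flat theory \cite{FK00,DFS12}. Locally defined vector fields are extended by a cutoff.

\subsection{Scaling: $\delta_a\geq0$}
In cases (iii) and (iv) take $X=\partial_1$ and $Y=\partial_2$. Let $F\geq0$ be a non-zero bump function supported in a small ball about the origin, and put
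\[
\phi=\lambda^{-n}\int\phi_\eta F(\eta/\lambda-e_1)\,\d\eta,\qquad\psi=\lambda^{-n}\int\phi_\zeta F(\zeta/\lambda-e_2)\,\d\zeta .
\]
By \eqref{lax2}, $\|\phi\|_{s_1}\|\psi\|_{s_2}\la\lambda^{s-n}$. Let $H\in C_c^\infty(\R^{1+n})$ be supported within distance $\frac1{10}$ of $(2,e_1+e_2)$ and equal to one within distance $\frac1{20}$. Put
\[
h=\chi_0(z)\int\e^{i\lambda z\cdot p}H(p)\,\d p,\qquad\chi_0\in C_c^\infty(U),\quad\chi_0(0)=1 .
\]
Lemmas \ref{lem:aux} and \ref{lem:loc}, with $\nu=L=\lambda$, give $\|\Lambda^{-1}h\|\la\lambda^{-\gamma-\gamma_--(n+1)/2}$.

Let $j=0$ for the product and $j=2$ for the null forms. Rescaling $z$ and using dominated convergence,
\[
\lambda^{n+1-j}\int B(\phi,\psi)\overline h\longrightarrow(2\pi)^{n+1}\iint q(\eta,\zeta)F(\eta-e_1)F(\zeta-e_2)\,\d\eta\,\d\zeta,
\]
where $q$ is the symbol of $B$ on flat positive frequency waves. Since $|q(e_1,e_2)|=1$, the limit is non-zero if the support of $F$ is small. Now \eqref{dual} gives $1\la\lambda^{\delta_a}$.

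\subsection{Opposite beams: the pair $(\delta_a,\delta_e)$}
Here we use coordinates in which the metric is $\d x_1^2+\sum_{k,l\geq2}g_{kl}\,\d x_k\d x_l$. The phases $t\pm x_1$ solve the eikonal equation. Their leading transport equations have real coefficients and contain no derivatives in $x'$. So for any real bump function $F(x')$ supported near the origin, geometric optics gives waves
\[
\phi^\pm=\e^{i\lambda(t\pm x_1)}\big(F(x')a^\pm(z)+O(\lambda^{-1})\big)\ \text{ on }U,\qquad\limsup_{\lambda\to\infty}\lambda^{-r}\|\phi^\pm\|_r\la\|F\| .
\]
The error is measured in $C^\infty$, and $a^\pm>0$ do not depend on $F$. It follows that
\[
B(\phi^+,\phi^-)=C\lambda^j\e^{2i\lambda t}\big(q+O(\lambda^{-1})\big),\qquad C\neq0 .
\]
For the product, $Q_0$ and $Q_{\partial_t\partial_1}$ we have $q=F^2a^+a^-$, with $j=0,2,2$ respectively. For $Q_{\partial_1\partial_2}$ we have $q=\partial_2(F^2a^+a^-)$ and $j=1$. We use these four forms in cases (i)--(iv) respectively. In each case $\delta_e=s-\gamma_+-\gamma_--j$.

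Take $h=\e^{2i\lambda t}h_0$ with $h_0\in C_c^\infty(U)$ fixed. Dominated convergence in the joint spectrum gives
\[
(2\lambda)^{\gamma_++\gamma_-}\|\Lambda^{-1}h\|\longrightarrow\|J^{-\gamma_0}h_0\| .
\]
Thus \eqref{dual} implies $\delta_e\geq0$. If $\delta_e=0$, it also implies $|\int q\,\overline{h_0}|\la\|F\|^2\|J^{-\gamma_0}h_0\|$. Let $F^2$ tend to the Dirac mass at $x'=0$. We find that a smooth positive density on $\{x'=0\}$ lies locally in $L^2_tH^{\gamma_0}_x$; in case (iv), its $\partial_2$ derivative does. This requires $\gamma_0<-\frac{n-1}2$, or $\gamma_0+1<-\frac{n-1}2$ in case (iv). In either event $\delta_a>\delta_e=0$.

\subsection{Parallel beams: the remaining conditions}
Return to normal coordinates, and put $y=\partial_\eta S(z,e_1)$. Then $(t,y)$ are coordinates near the origin, $y=x$ at $t=0$, and $y_1=S_{e_1}$. In cases (iii) and (iv) take the spatial fields $X=\partial_{y_1}$ and $Y=\partial_{y_2}$. By homogeneity and Taylor's theorem,
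\begin{equation}\label{taylor}
S_\eta-y\cdot\eta=O(|\eta'|^2/\eta_1)\quad\text{in }C^\infty(U),\qquad\text{for }|\eta'|\leq2\eta_1 .
\end{equation}

Differentiating $Q_0(S_\eta,S_\eta)=0$ at $\eta=e_1$ gives $Q_0(y_1,y_j)=0$ for all $j$. Also $\d y'=\d x'$ at the origin. Hence $Q_0(y\cdot\xi,y\cdot\xi)$ is a negative definite quadratic form in $\xi'$ alone. We may therefore apply Lemma \ref{lem:aux} and \eqref{schur} to the phases $y\cdot\xi$, on the sets where $\langle\xi\rangle\simeq\nu$ and $1+|\xi'|^2/\langle\xi\rangle\simeq L$. For fixed $b\in C_c^\infty(U)$ this gives
\[
\Big\|\Lambda^{-1}\Big(b\int\e^{iy\cdot\xi}H(\xi)\,\d\xi\Big)\Big\|\la\|H/w\|,\qquad w(\xi)=\langle\xi\rangle^\gamma\big(1+|\xi'|^2/\langle\xi\rangle\big)^{\gamma_-}.
\]
Absorbing the volume density into $b$, we deduce from \eqref{dual} that
\begin{equation}\label{model}
\|w\,I_{\phi,\psi}\|\la\|\phi\|_{s_1}\|\psi\|_{s_2},\qquad I_{\phi,\psi}(\xi)=\iint\e^{-iy\cdot\xi}\,b\,B(\phi,\psi)\,\d t\,\d y .
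\end{equation}

We shall choose a large constant $K$, then a small $\epsilon$, then a large dyadic $R\geq2K^2$, and finally let $\lambda\to\infty$. Take $b=\epsilon^{-1}b_0(t/\epsilon)b_1(y/\epsilon)$, where $b_0,b_1$ are bump functions with $\int b_0=1$, $\mathcal Fb_1\geq0$ and $\int\mathcal Fb_1=1$. Put
\begin{gather*}
\Sigma=\{\lambda\leq\eta_1\leq5\lambda,\ |\eta'|\leq5K\lambda^{1/2}\},\qquad\Sigma_*=\{2\lambda\leq\eta_1\leq3\lambda,\ |\eta'|\leq\lambda^{1/2}\},\\
\Omega_{\nu,L}=\{k\in\R^n:\ \nu\leq k_1<2\nu,\ \ K(\nu L)^{1/2}\leq k_2<K(2\nu L)^{1/2},\ \ |k''|\leq k_2\},
\end{gather*}
where $\nu\geq RL$ and $2\nu L\leq\lambda$. The sets $\Omega_{\nu,L}$ are disjoint, and their points satisfy
\begin{equation}\label{Omega}
R^{1/2}\leq k_2\leq k_1\leq\lambda,\qquad K^2k_1\leq2k_2^2 .
\end{equation}
In both examples below, $\phi=\int_\Sigma\phi_\eta\,\d\eta$. Note that $\overline{\phi_\zeta}$ is a wave, since $V$ is real.

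\begin{lemma}\label{lem:positive}
Let $k\in\Omega_{\nu,L}$ and $k^*\in\Sigma_*$. Suppose either that $(\xi,\zeta)=(k,k^*)$, or that $L=1$ and $(\xi,\zeta)=(k^*,k)$. Let $\Gamma_0$ be $1$, $\lambda k_2^2/|\zeta|$ or $\lambda k_2$, according as $B$ is the product, $Q_0$ or $Q_{XY}$. For suitable $K,\epsilon,R$,
\[
\pm\operatorname{Re}I_{\phi,\overline{\phi_\zeta}}(\xi)\ga\Gamma_0 .
\]
The sign depends only on $B$ and on which of the two alternatives holds.
\end{lemma}

\begin{proof}
For $\eta\in\Sigma$ write $\eta=\xi+\zeta+v$ and $B(\phi_\eta,\overline{\phi_\zeta})=\e^{iy\cdot(\eta-\zeta)}q(z,\eta)$. Let $\theta,E,N$ be as in Section \ref{sec:dyadic}, with the sign $-$. The computations of Section \ref{sec:reduction} show that, for the three forms,
\begin{equation}\label{qzero}
q(0,\eta)=1,\qquad q(0,\eta)=\tfrac12E+O(N),\qquad q(0,\eta)=\eta_1\zeta_2-\eta_2\zeta_1+O(\lambda),
\end{equation}
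with constants independent of $K$. Together with \eqref{taylor}, they also show that every $C^j$ norm of $q$ is $O_K(1)$, $O_K(E+N)$ or $O_K(|\eta||\zeta|\theta+\lambda)$, respectively.

The angle between $\eta$ and $\zeta$ is acute, so $|\eta||\zeta|\theta\simeq|\eta\wedge\zeta|$ and $E\simeq|\eta\wedge\zeta|^2/(\lambda|\zeta|)$. By \eqref{Omega}, $\lambda^{1/2}k_1\leq2\lambda k_2/K$. Hence
\[
|k^*\wedge k|\la\lambda k_2,\qquad k_1^*k_2-k_2^*k_1\geq\lambda k_2 .
\]
We also have $\eta\wedge\zeta=\xi\wedge\zeta+v\wedge\zeta$ with $|\zeta|\leq4\lambda$. Finally $|\xi|\geq k_2$ and $|\xi||\zeta|\simeq\lambda k_1$, so
\[
N\la|\xi|\langle v/k_2\rangle\la K^{-2}\frac{\lambda k_2^2}{|\zeta|}\langle v/k_2\rangle .
\]
These bounds have two consequences. First, every $C^j$ norm of $q$ is $O_K(\Gamma_0\langle v/k_2\rangle^2)$. Second, if $|v|\leq k_2/10$, then $\eta\in\Sigma$, and \eqref{qzero} gives $\pm\operatorname{Re}q(0,\eta)\ga\Gamma_0$ for large $K$, with a sign as in the statement.

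Rescaling and integrating by parts in $y$, we find
\[
\iint\e^{iy\cdot v}\,b\,q\,\d t\,\d y=\epsilon^n\mathcal Fb_1(-\epsilon v)\,q(0,\eta)+O_K\big(\epsilon^{n+1}\langle\epsilon v\rangle^{-n-3}\,\Gamma_0\langle v/k_2\rangle^2\big).
\]
Integrate over $\eta\in\Sigma$. If $\epsilon R^{1/2}\geq1$, then $\langle v/k_2\rangle\leq\langle\epsilon v\rangle$, and the error contributes $O_K(\epsilon\Gamma_0)$. The main term contributes $O_K(\epsilon^{-1}R^{-1/2}\Gamma_0)$ on $|v|>k_2/10$. On $|v|\leq k_2/10$ its real part has the stated sign and total size $\ga\Gamma_0$, once $\epsilon R^{1/2}$ is large. Choosing $\epsilon$ small and then $R$ large finishes the proof.
\end{proof}

From now on constants may depend on $K$, $\epsilon$ and $R$. We have $|\Sigma|\simeq|\Sigma_*|\simeq\lambda^{(n+1)/2}$ and $|\Omega_{\nu,L}|\simeq\nu(\nu L)^{(n-1)/2}$.

\subsubsection*{The numbers $\delta_b,\delta_c,\delta_d$}
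Take $\psi=\int_{\Sigma_*}\overline{\phi_\zeta}\,\d\zeta$, so that $\|\phi\|_{s_1}\|\psi\|_{s_2}\la\lambda^{s+(n+1)/2}$. On $\Omega_{\nu,L}$ we have $w\simeq\nu^\gamma L^{\gamma_-}$, and Lemma \ref{lem:positive} gives $|I_{\phi,\psi}|\ga\Gamma\lambda^{(n+1)/2}$. Here $\Gamma$ is given by \eqref{Gamma} with $\mu=\lambda$. Thus \eqref{model} yields
\[
\sum_{\nu\geq RL,\ 2\nu L\leq\lambda}\Big(\frac\lambda{\nu L}\Big)^{-2\delta_d}\Big(\frac\nu L\Big)^{-2\delta_b}L^{-2\delta_c}\la1
\]
uniformly in $\lambda$. Keeping two of the three ratios bounded shows that each of $\delta_b,\delta_c,\delta_d$ is non-negative. If two of them vanished, then keeping the remaining ratio bounded would give $\ga\log\lambda$ terms of size $\simeq1$. So at most one vanishes.

\subsubsection*{The pairs $(\delta_i,\delta_b)$}
For $c_\mu\geq0$ with $\sum c_\mu^2=1$, take
\[
\psi=\sum_{R\leq\mu\leq\lambda/2}c_\mu\,\mu^{-s_2-(n+1)/4}\int_{\Omega_{\mu,1}}\overline{\phi_\zeta}\,\d\zeta .
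\]
Then $\|\psi\|_{s_2}\la1$. On $\Sigma_*$ we have $w\simeq\lambda^\gamma$ and $|I_{\phi,\psi}|\ga\sum_\mu c_\mu\mu^{(n+1)/4-s_2}\Gamma$, where $\Gamma$ is given by \eqref{Gamma} with $\nu=\lambda$ and $L=1$. Applying \eqref{model} and optimising over $c_\mu$, we get
\[
\sum_{R\leq\mu\leq\lambda/2}(\lambda/\mu)^{-2\delta_1}\mu^{-2\delta_b}\la1 .
\]
Hence $\delta_1\geq0$ and $(\delta_1,\delta_b)\neq(0,0)$. Exchanging the waves gives the same for $\delta_2$. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Proofs of Theorem \ref{thm:sphere} and Corollary \ref{cor:forced}}\label{sec:sphere}

\subsection{The estimate on $\R\times\Sph^3$}
Let $M=\Sph^3$, $V=1$ and
\[
\mathbf s=(\alpha_1+1,\ \alpha_2+1,\ -\beta_0,\ \beta_w+1,\ \beta_w+1).
\]
The numbers $\delta$ of this tuple are those listed in Theorem \ref{thm:sphere}.

The eigenvalues of $J$ are the integers $j\geq1$, and the corresponding eigenfunctions have parity $(-1)^{j-1}$. So every wave satisfies $\phi(t+\pi,-x)=-\phi(t,x)$. The product $\phi\psi$ is invariant under this map, and hence contains only modes $(D_t,J)=(k,j)$ with $k-j$ odd. On these modes $|j^2-k^2|\geq1$, and $k^2-j^2\geq3$ when $|k|>j$. Thus
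\[
|1+j^2-k^2|\simeq(|k|+j)\big(1+||k|-j|\big).
\]
By \eqref{Q0identity}, the left-hand side of \eqref{sphere} is comparable to $\|\Lambda(\phi\psi)\|_{L^2(\Sph^1\times\Sph^3)}$.

We next compare this periodic norm with the norm in \eqref{main}. The symbol of $\Lambda$ satisfies $\Lambda(\tau,j)\la\langle\tau-\tau'\rangle^C\Lambda(\tau',j)$ uniformly in $j$. For a smooth periodic function $F=\sum_kF_k\e^{ikt}$ we have $\mathcal F_t(\chi F)(\tau)=\sum_k\mathcal F\chi(\tau-k)F_k$. Schur's test gives
\begin{equation}\label{periodic}
\|\Lambda(\chi F)\|_{L^2(\R\times\Sph^3)}\la\|\Lambda F\|_{L^2(\Sph^1\times\Sph^3)} .
\end{equation}
Suppose moreover that $\sum_l\chi(t+2\pi l)=1$, and let $\tilde\chi\in C_c^\infty(\R)$ equal one on the support of $\chi$. Then
\[
F_k=\frac1{2\pi}\mathcal F_t(\chi F)(k)=\frac1{4\pi^2}\int\mathcal F\tilde\chi(k-\tau)\,\mathcal F_t(\chi F)(\tau)\,\d\tau,
\]
and Schur's test gives the reverse of \eqref{periodic}. So if $\mathbf s$ is admissible, Theorem \ref{thm:main}(i) implies \eqref{sphere}.

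Conversely, assume \eqref{sphere}. By \eqref{periodic}, estimate \eqref{main} holds for products of waves which vanish at $t=0$. Fix $x_0\in\Sph^3$ and let $\phi$ be any wave. Multiply its data at $t=\pi/4$ by a cutoff which equals one near $x_0$ and is supported within distance $\pi/8$ of $x_0$. Call the resulting wave $\phi_1$, and put
\[
\phi_2(t,x)=\phi_1(t,x)-\phi_1(-t,x).
\]
Then $\phi_2(0)=0$ and $\|\phi_2\|_r\la\|\phi\|_r$ for every $r$. For $0<t<\pi$, the kernel of $J^{-1}\sin(tJ)$ on $\Sph^3$ is supported on pairs of points at distance exactly $t$; this is the strong Huygens principle. Hence $\phi_2=\phi$ on a fixed neighbourhood of $(\pi/4,x_0)$. Treating $\psi$ in the same way, we obtain \eqref{dual} near this point for the product of arbitrary waves. By Section \ref{sec:nec}, $\mathbf s$ is admissible. \qed

\subsection{The forced estimate}
Let $\phi^{\mathrm{hom}}$ be the wave with the same data as $\phi$, and let $\phi^\tau$ be the wave with data $(0,F(\tau))$ at time $\tau$. On $I\times M$, Duhamel's formula reads
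\[
\phi=\phi^{\mathrm{hom}}+\int_0^{t_0}\one_{t\geq\tau}\,\phi^\tau\,\d\tau,\qquad\|\phi^\tau\|_{s_1}\la\|F(\tau)\|_{H^{s_1-1}} .
\]
Since $\phi^\tau(\tau)=0$, the same formula holds for first derivatives, with the derivative falling only on $\phi^{\mathrm{hom}}$ and $\phi^\tau$. Expand $\psi$ likewise. The indicator functions commute with $J^{\gamma_0}$, so Corollary \ref{cor:forced} follows from Minkowski's inequality and Theorem \ref{thm:main}. \qed

\appendix

\section{An Auxiliary Lemma}

The following is the standard $T^*T$ argument behind H\"ormander's theorem \cite{Hor73}. It needs no regularity in the parameter $p$.

\begin{lemma}\label{lem:aux}
Let $\Phi_p$ be smooth real functions on a bounded open subset of a Euclidean space, indexed measurably by $p$ in a subset of $\R^m$. Suppose that, for an invertible $m\times m$ matrix $\mathsf A$,
\[
|\partial_z(\Phi_p-\Phi_{\tilde p})|\ga|\mathsf A(p-\tilde p)|,\qquad|\partial_z^\kappa(\Phi_p-\Phi_{\tilde p})|\la_\kappa|\mathsf A(p-\tilde p)|\quad(|\kappa|\geq1).
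\]
If the functions $b_p$ are smooth, compactly supported and measurable in $p$, then
\[
\Big\|\int\e^{i\Phi_p}b_pF(p)\,\d p\Big\|\la|\det\mathsf A|^{-1/2}\sup_p\|b_p\|_{C^{m+1}}\|F\| .
\]
\end{lemma}

\begin{proof}
Normalise the supremum to be one. Integrating by parts $m+1$ times gives
\[
\Big|\int\e^{i(\Phi_p-\Phi_{\tilde p})}b_p\overline{b_{\tilde p}}\,\d z\Big|\la\langle\mathsf A(p-\tilde p)\rangle^{-m-1}.
\]
The integral of the right-hand side in either parameter is $O(|\det\mathsf A|^{-1})$. Expand the square of the norm and apply Schur's test.
\end{proof}

\end{document}
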